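\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ps}{\mathrm{PS}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Blind Scheduling Is Nearly Optimal for the Higher Moments\\ of the Sojourn Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
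\maketitle

\begin{abstract}
We study the $p$-th moment, $p>1$, of the steady-state sojourn time in the M/GI/1 queue. One blind policy, which shares the server in proportion to a power of the attained service, is shown to be optimal up to a factor that depends only on $p$. This holds for all job size distributions and all loads, even against policies that know every job size and every future arrival. The optimal moment is identified up to constants as an explicit integral. For job sizes with enough finite moments, the worst-case cost of blindness in heavy traffic, measured in the $L^p$-norm, is exactly $p/(p-1)$.
\end{abstract}

\section{Introduction}
A recurring lesson of scheduling theory is that the order of service can change the rate at which delays grow as the load $\rho$ approaches one. The Shortest Remaining Processing Time (SRPT) policy minimises the mean sojourn time \cite{schrage68}, and for many job size distributions it beats the classical rate $1/(1-\rho)$ \cite{bansal05,lin11}. However, SRPT needs the job sizes. Bansal, Kamphorst and Zwart \cite{bkz18} determined the cost of being \emph{blind} to them: under a moment condition, the mean increases by at most a factor of order $\log(1/(1-\rho))$, and in the M/M/1 queue this factor cannot be avoided.

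Kamphorst and Zwart \cite{kz17} went on to ask about the distribution of the sojourn time $T$. For the blind Foreground-Background (FB) policy they found the growth rate of $\E[T]$. They also showed that, in the finite variance case, this mean is produced by a vanishing fraction of jobs whose sojourn times are of order $(1-\rho)^{-2}$. Every moment of order $p>1$ penalises such jobs heavily. This leads to two questions. How small can $\E[T^p]$ be made? And how much of this is within reach of a blind policy?

Much less is known here than for the mean. For adversarial input with $N$ jobs, Bansal and Pruhs \cite{bp10} showed that no online policy is $N^{o(1)}$-competitive for the $\ell_p$-norm of the sojourn times, $1<p<\infty$, even when sizes are known; see \cite{kuo21} for a polynomial upper bound when $p=2$. Bounded ratios have been obtained by giving the online policy a faster server \cite{bp10,eim11,ikm15}, but these bounds diverge as the extra speed vanishes. In queueing theory, the generalised $c\mu$ rule of Van Mieghem \cite{vm95} minimises convex delay costs in a diffusion limit with finitely many job classes. At a fixed load there are heuristics \cite{li25}, and there are policies that optimise the far tail of $T$ \cite{wz12,ys24}. We are not aware of an earlier result that gives any online policy, blind or not, a bounded ratio for $\E[T^p]$ over all job size distributions and loads.

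Let $\ps_p$ be the policy that serves each job at a rate proportional to $a^{(p-2)/(p-1)}$, where $a$ is the service that the job has attained. It uses neither the job sizes, nor their distribution, nor the load. It equals Processor Sharing for $p=2$, and it formally tends to FB as $p\downarrow1$. Our contribution has three parts.
\begin{enumerate}
\item In every stable M/GI/1 queue, $\ps_p$ minimises $\E[T^p]$ up to a factor that depends only on $p$ (Theorem~\ref{thm:main}). The benchmark may know all sizes and the entire future. Hence the logarithmic cost of blindness is peculiar to the first moment, and the polynomial lower bound for adversarial input disappears under Poisson input.
\item The same theorem gives the optimal $p$-th moment, up to constants, as an explicit integral. If $\E[B^p]<\infty$ for the job size $B$, then the optimal $L^p$-norm is $o(1/(1-\rho))$ precisely when $\E[B^{p/(p-1)}]=\infty$ (Theorem~\ref{thm:ht}). Corollary~\ref{cor:pareto} gives the exponents for Pareto job sizes.
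\item If both of these moments are finite, then we find the exact heavy-traffic asymptotics of the optimum and of $\ps_p$. Their ratio in $L^p$-norm tends to $p/(p-1)$, whatever the distribution (Theorem~\ref{thm:ht}). No blind policy has a better worst case, even if it is tailored to the distribution (Theorem~\ref{thm:blind}).
\end{enumerate}

Several ingredients are borrowed. The policy belongs to the class of processor-sharing disciplines of Grishechkin \cite{grish92}. The time change that we use is his, and he also proved heavy-traffic limit theorems for that class. The exponent is the one suggested by the generalised $c\mu$ rule, and sharing by powers of the time in system appears in \cite{eim11}. Writing a branching process as a martingale integral of its renewal measure is standard for Hawkes processes \cite{jr15}. Integrating a workload inequality over a threshold is the idea behind the analysis of the mean in \cite{sgh20}. What is new is a pair of matching moment bounds that are uniform in the distribution and the load, together with the sharp constant. Our upper bound relies on Poisson arrivals, and we leave renewal arrivals open.

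Section~\ref{sec:prelim} describes the model and Section~\ref{sec:results} states the results. The two halves of Theorem~\ref{thm:main} are proven in Sections~\ref{sec:upper} and \ref{sec:lower}. Section~\ref{sec:ht} treats heavy traffic.

\section{Preliminaries}\label{sec:prelim}
Jobs arrive at the points $t_j$ of a Poisson process on $\R$ with rate $\lambda$. Their sizes $B_j$ are i.i.d.\ copies of a random variable $B>0$ with distribution $F$, and $\rho:=\lambda\E[B]<1$. The server has unit speed and pre-emption is free. We fix $p>1$ and write
\[
\e:=1-\rho,\qquad \ka:=p-1,\qquad q:=\frac{p}{p-1},\qquad L:=B^{1/\ka},
\]
so that $B^q=BL=L^p$. Also, $\|X\|_r:=\E[|X|^r]^{1/r}$, and $\mathbf e$ denotes an exponential random variable with mean one that is independent of $B$.

\subsection*{Scheduling policies}
A \emph{policy} $\pi$ is any rule for dividing the server over the jobs that are present, provided that it commutes with shifts of time, so that the schedule is stationary. It may depend on $\lambda$, on $F$, on independent randomness and on the whole input, including the future. Let $T_\pi$ be the sojourn time of a typical job, and let
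\[
\opt:=\inf_\pi\|T_\pi\|_p .
\]
A policy is \emph{blind} if the service that job $j$ has received by time $t$ is of the form $B_j\wedge a_j(t)$, where $a_j(t)$ does not depend on $B_j$. This covers every policy that learns a size only when the job completes.

Let $W(t):=\sup_{s\le t}\{\sum_{s\le t_j\le t}B_j-(t-s)\}$ be the workload. Define $W_u(t)$ in the same way with the truncated sizes $B_j\wedge u^\ka$, and put $W:=W(0)$ and $W_u:=W_u(0)$. At most $t-s$ work is done during $[s,t]$. Hence, under any policy, the remaining work at time $0$ is at least $W$, and
\begin{equation}\label{eq:store}
W_u\le\sum_{j\text{ present at }0}(B_j\wedge u^\ka).
\end{equation}

\subsection*{Power-law processor sharing}
Fix a parameter $n\ge\ka$. For $b>0$, let $\sigma_b$ be the measure on $(0,\infty)$ with
\[
\sigma_b(0,s]=b\min\{1,s/b^{1/\ka}\}^n .
\]
In a busy period that starts at time $0$, define a \emph{virtual clock} $V$ by $V(0)=0$ and
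\[
\sum_{j:\,0\le t_j\le t}\sigma_{B_j}\big(0,V(t)-V(t_j)\big]=t ,
\]
and let the $j$-th term be the service attained by job $j$. While some job is unfinished, the left-hand side is continuous and strictly increasing in $V(t)$. The equation therefore determines $V$ from one arrival to the next, and $V$ is continuous and strictly increasing. A job of size $b$ leaves when the clock has advanced by $b^{1/\ka}$. We call this policy $\ps_{p,n}$.

The case $n=\ka$ is the policy $\ps_p$. Here $\sigma_b(0,s]=b\wedge s^\ka$, so the policy is blind, and a job with attained service $a$ is served at a rate proportional to $a^{(\ka-1)/\ka}$. For $n>\ka$ the policy uses job sizes. We need this case only to approach $\opt$ in heavy traffic.

\subsection*{Auxiliary functions}
For $u>0$ define
\[
\delta(u):=\e+\lambda\E[B\min\{1,L/u\}],\qquad m_r(u):=\lambda\E[(B\wedge u^\ka)^r],
\]
and put $K(u):=u\delta(u)$ and $w(u):=m_2(u)/\delta(u)$. The function $\delta$ is non-increasing with values in $(\e,1]$. The function $K(u)=\e u+\lambda\E[B(L\wedge u)]$ is concave and increases from $0$ to $\infty$. Its right derivative is $K'(u)=\e+\lambda\E[B;L>u]$. In particular,
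\begin{equation}\label{eq:K}
\lambda\E[B;L>u]\le K'(u)\le\delta(u),\qquad \frac{\dd K}{K}\le\frac{\dd u}{u},\qquad \lambda\E[B^q;L\le u]\le K(u).
\end{equation}
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that depends only on $p$ and on the parameters $n$ and $r$, where these occur. The following inequalities of Hardy type are proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:hardy}
Let $\phi\ge0$ be measurable, and let $r>1$, $a,c>0$ and $u\ge0$. Then
\begin{enumerate}[(i)]
\item $\lambda\E\big[B^q\big(\int_L^\infty\phi\dd K/K\big)^r\big]\le r^r\int_0^\infty\phi^r\dd K$;
\item $\lambda\E\big[\big(\int_0^\infty(B\wedge s^\ka)\,\phi(s)\dd K(s)/K(s)\big)^q\big]\lesssim\int_0^\infty\phi^q\dd K$;
\item $\int_u^\infty w(s)^aK(s)^{-c}\dd s/s\le(1+c/a)\int_u^\infty w^aK^{-c-1}\dd K$.
\end{enumerate}
\end{lemma}

\subsection*{Classical results}
Let $\tilde N(\mathrm dt,\mathrm db)$ be the point measure of the pairs $(t_j,B_j)$ minus its compensator $\lambda\dd t\,F(\mathrm db)$. Kunita's inequality \cite[Theorem~4.4.23]{applebaum} states that, for predictable integrable $H$ and $r\ge2$,
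\begin{equation}\label{eq:kunita}
\E\Big|\iint H\dd\tilde N\Big|^r\lesssim\E\Big(\lambda\iint H^2F(\mathrm db)\dd t\Big)^{r/2}+\E\Big[\lambda\iint|H|^rF(\mathrm db)\dd t\Big].
\end{equation}
The Hardy--Littlewood inequality \cite[Chapter~IV]{titchmarsh} states that a bounded integrable function $f$ with Fourier transform $\hat f$ satisfies
\begin{equation}\label{eq:HL}
\int_\R|f(s)|^r\dd s\lesssim\int_\R|\hat f(\omega)|^r|\omega|^{r-2}\dd\omega,\qquad r\ge2 .
\end{equation}
By the dominated ergodic theorem \cite{wiener39}, a stationary process $Z\ge0$ satisfies
\begin{equation}\label{eq:max}
\Big\|\sup_{t>0}\frac1t\int_0^tZ(s)\dd s\Big\|_q\lesssim\|Z(0)\|_q .
\end{equation}
If $Z\ge0$ is jointly stationary with the schedule and $\phi\ge0$, then Campbell's formula \cite{bb03} gives
\begin{equation}\label{eq:palm}
\E\Big[Z(0)\sum_{j\text{ present at }0}\phi(B_j,|t_j|)\Big]=\lambda\E\Big[\int_0^{T_\pi}\phi(B,t)Z(t)\dd t\Big].
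\end{equation}
On the right-hand side, a typical job of size $B$ arrives at time $0$ and the other jobs form an independent copy of the Poisson input. Finally, if $F$ is fixed and $\E[B^2]<\infty$, then \cite{kingman61}
\begin{equation}\label{eq:kingman}
\e W\stackrel{d}{\to}\frac{\E[B^2]}{2\E[B]}\,\mathbf e\qquad\text{as }\rho\uparrow1 .
\end{equation}

\section{Main results and discussion}\label{sec:results}
Our first theorem is non-asymptotic and makes no assumption on $F$. Define
\[
J:=\int_0^\infty\left[\frac{m_2(u)^p}{\delta(u)^{2p-1}}+\frac{m_{p+1}(u)}{\delta(u)^p}\right]\frac{\dd u}{u^p}.
\]

\begin{theorem}\label{thm:main}
For every $p>1$ there are constants $c_p,C_p\in(0,\infty)$ such that, for all $\lambda$ and $F$ with $\rho<1$ and for every policy $\pi$,
\[
c_p\,\lambda\E[T_{\ps_p}^p]\le J\le C_p\,\lambda\E[T_\pi^p].
\]
In particular, $\|T_{\ps_p}\|_p\le(C_p/c_p)^{1/p}\,\opt$, and $\opt^p$ equals $J/\lambda$ up to a factor that depends only on $p$.
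\end{theorem}

The first term of $J$ accounts for congestion that is built up by many jobs. The second accounts for congestion that is caused by a single large job.

The exponent in $\ps_p$ has a simple explanation. Every policy must store the workload somewhere, and a job of size $x$ that stays for a time $t(x)$ contributes at most $xt(x)$ to the time integral of the stored work. By H\"older's inequality, the cheapest way to reach a given value of $\E[Bt(B)]$ is to take $t(x)$ proportional to $x^{1/\ka}$. Under $\ps_p$, this is exactly how long the job stays in virtual time. However, a blind policy has to serve a job while storing it. Averaged over its stay in virtual time, the unfinished fraction of a job is $\int_0^1(1-s^\ka)\dd s=1/q$. The next theorem shows that this is the only loss in heavy traffic. In all heavy-traffic statements, $F$ is fixed and $\lambda\uparrow1/\E[B]$.

\begin{theorem}\label{thm:ht}
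Assume $\E[B^p]<\infty$. The following statements hold as $\rho\uparrow1$.
\begin{enumerate}[(i)]
\item If $\E[B^q]<\infty$, then
\[
\opt\sim\frac{\gamma}{1-\rho}\quad\text{and}\quad\|T_{\ps_p}\|_p\sim\frac{p}{p-1}\cdot\frac{\gamma}{1-\rho},\qquad\text{where }\gamma:=\frac{\Gamma(p+1)^{1/p}\,\E[B^2]}{2\|B\|_q}.
\]
Moreover, $(1-\rho)T_{\ps_p}\stackrel{d}{\to}\dfrac{q\,\E[B^2]}{2\E[B^q]}\,B^{1/(p-1)}\,\mathbf e$.
\item If $\E[B^q]=\infty$, then $\opt$ and $\|T_{\ps_p}\|_p$ are both $o(1/(1-\rho))$.
\end{enumerate}
\end{theorem}

Knowledge of $F$ cannot improve the factor $p/(p-1)$ in general.

\begin{theorem}\label{thm:blind}
For every $\eta>0$ there is a distribution $F$ with bounded support such that
\[
\liminf_{\rho\uparrow1}\ \inf_{\pi\text{ blind}}\frac{\|T_\pi\|_p}{\opt}\ge\frac{p}{p-1}-\eta .
\]
\end{theorem}

The factor diverges as $p\downarrow1$, which is consistent with the logarithmic loss for the mean. In case (ii) of Theorem~\ref{thm:ht}, the growth rate can be read off from $J$.

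\begin{corollary}\label{cor:pareto}
Let $1<p<2$ and $\P(B>x)=x^{-\alpha}$ for $x\ge1$. As $\rho\uparrow1$, both $\opt^p$ and $\E[T_{\ps_p}^p]$ are of exact order
\[
(1-\rho)^{-\frac{\alpha(p-1)}{\alpha-1}}\quad\text{if }p<\alpha<2,\qquad\text{and}\qquad(1-\rho)^{-\left(2p-1-\frac1{\alpha-1}\right)}\quad\text{if }2<\alpha<q .
\]
\end{corollary}
\begin{proof}
Substitute $x=u^\ka$, so that $\dd u/u^p=\dd x/(\ka x^2)$. The range $x\le1$ contributes $O(1)$. For $x\ge1$, $\delta$ is of order $\e+x^{1-\alpha}$ and $m_2$ is of order $x^{(2-\alpha)^+}$. Let $x_*:=\e^{-1/(\alpha-1)}$. With respect to $\dd x/x$, the first integrand grows like a power on $[1,x_*]$ and decays like a power on $[x_*,\infty)$. Its integral is therefore of the order of its value at $x_*$, which is the stated rate. On $[1,x_*]$, the second integrand is at most a constant times the first, because $m_{p+1}\le x^\ka m_2$ and $x=O(m_2/\delta)$. On $[x_*,\infty)$ it decays at least like a power, since $\alpha>p$.
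\end{proof}

\begin{remark}
Neither First-In-First-Out nor FB has a guarantee like that of Theorem~\ref{thm:main}. By \eqref{eq:kingman}, the former loses at least the factor $\|B\|_q/\E[B]$ in heavy traffic, which is unbounded over $F$. Under FB with exponential sizes, a fraction $\e$ of the jobs has a mean sojourn time of order $\e^{-2}$ \cite{kz17}. Hence $\E[T^p]$ is at least of order $\e^{1-2p}$, against an optimum of order $\e^{-p}$.
\end{remark}

\begin{remark}
For $p=2$, the bounded ratio also follows from classical formulas. Any policy satisfies $\lambda\E[B^2]/(2\e)=\E[W]\le\lambda\E[BT_\pi]$, so that $\|T_\pi\|_2\ge\|B\|_2/(2\e)$. The variance formula for Processor Sharing \cite{yashkov87} gives $\|T_{\ps_2}\|_2\le\sqrt2\|B\|_2/\e$. For general $p$ we have not tracked the constants in Theorem~\ref{thm:main}, and we do not determine the best ratio at a fixed load.
\end{remark}

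\section{Moments under power-law processor sharing}\label{sec:upper}
This section proves the first inequality of Theorem~\ref{thm:main}, for $\ps_{p,n}$ with any $n\ge\ka$. The sojourn time of a job is the real time that elapses during a window of virtual time. In virtual time the dynamics are linear, so the length of a window is a martingale integral with a deterministic kernel. We estimate this kernel by Fourier analysis. This gives the moments of windows, and then those of sojourn times.

\subsection{A martingale representation}
Let $\mu:=\lambda\E[\sigma_B]$, which has mass $\rho$, and let $R:=\sum_{i\ge0}\mu^{*i}$ be its renewal measure. For bounded measurable $\chi:\R\to\R$, put
\[
h(s):=\int\chi(s+y)R(\mathrm dy),\qquad f(s,b):=\int h(s+y)\sigma_b(\mathrm dy).
\]
Then $\lambda\int f(s,b)F(\mathrm db)=h(s)-\chi(s)$. Consider a busy period $[0,P]$ that is started by a job of size $B_0$. Splitting the time of the server according to the job that receives it gives $\int_0^Ph(V(t))\dd t=\sum_jf(V(t_j),B_j)$. We subtract the compensator $\int_0^P(h-\chi)(V(t))\dd t$ from both sides and obtain
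\begin{equation}\label{eq:rep}
\int_0^P\chi(V(t))\dd t=f(0,B_0)+\int_0^P\!\!\int f(V(t),b)\,\tilde N(\mathrm dt,\mathrm db).
\end{equation}
The kernel that belongs to $\chi=\ind_{(0,u]}$ is $f_u(s,b):=(\sigma_b*R)(-s,u-s]$. It is controlled by
\[
S_r(u):=u^{r-1}\int_u^\infty\frac{m_r(s)}{K(s)^r}\dd s,\qquad r\ge2 .
\]
For a Borel set $\cB$ of sizes, define $m_r^\cB$ and $S_r^\cB$ by restricting the expectation in $m_r$ to $\{B\in\cB\}$, leaving $K$ unchanged. By H\"older's inequality, $S_r(u)$ is log-convex in $r$. By monotonicity of $m_r$ and $\delta$,
\begin{equation}\label{eq:S}
S_r^\cB(2u)\le2^{r-1}S_r^\cB(u),\qquad m_r^\cB(u)\,\delta(u)^{-r}\le(r-1)S_r^\cB(u).
\end{equation}
The proof of the next lemma is given at the end of this section.

\begin{lemma}\label{lem:kernel}
For all $u>0$, $\omega\ne0$, $r\ge2$ and Borel sets $\cB$,
\begin{enumerate}[(i)]
\item $R[0,u]\lesssim1/\delta(u)$ and $|1-\hat\mu(\omega)|\gtrsim\delta(1/|\omega|)$;
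\item $\lambda\int_\cB\int_\R f_u(s,b)^r\dd s\,F(\mathrm db)\lesssim uS_r^\cB(u)$.
\end{enumerate}
\end{lemma}

\subsection{Windows of virtual time}
Let $\Delta_u(v)$ be the Lebesgue measure of $\{t\in[0,P]:v<V(t)\le v+u\}$. For a functional $X(v)$ of the busy period and a virtual time $v$, write
\[
\av X:=\lambda\e\,\E\int_\R X(v)\dd v .
\]
Since $\lambda\e\E[P]=\rho$, we have $\av{\Delta_u}=\rho u$. By \eqref{eq:rep}, $\Delta_u$ is the case $\cB=(0,\infty)$ of
\[
\Delta_u^\cB(v):=f_u(-v,B_0)\ind\{B_0\in\cB\}+\int_0^P\!\!\int_\cB f_u(V(t)-v,b)\,\tilde N(\mathrm dt,\mathrm db).
\]

\begin{lemma}\label{lem:window}
For all $u>0$, $r\ge2$ and Borel sets $\cB$,
\begin{align}
\av{|\Delta_u^\cB|^r}&\lesssim uS_r^\cB(u)+S_2^\cB(u)^{r/2}\av{\Delta_u^{r/2}},\label{eq:recursion}\\
\av{\Delta_u^r}&\lesssim u\left(S_2(u)^{r-1}+S_r(u)\right).\label{eq:window}
\end{align}
\end{lemma}
\begin{proof}
Apply \eqref{eq:kunita} to $\Delta_u^\cB(v)$ and integrate over $v$. By Lemma~\ref{lem:kernel}(ii), the initial job and the last term of \eqref{eq:kunita} contribute $\lesssim uS_r^\cB(u)$.

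For the remaining term, let $g_u(s):=\lambda\int_\cB f_u(s,b)^2F(\mathrm db)$. Since $f_u(s,b)\le f_{2u}(s+y,b)$ for all $y\in[0,u]$,
\[
\int_0^Pg_u(V(t)-v)\dd t\le\frac1u\int_0^P\!\!\int_0^ug_{2u}(V(t)-v+y)\dd y\dd t=\frac1u\int_\R g_{2u}(s)\,\Delta_u(v+s-u)\dd s .
\]
By Minkowski's inequality, this term contributes at most $(u^{-1}\int g_{2u})^{r/2}\langle\Delta_u^{r/2}\rangle$. Lemma~\ref{lem:kernel}(ii) and \eqref{eq:S} now give \eqref{eq:recursion}.

For $r=2$, relation \eqref{eq:window} follows from \eqref{eq:recursion} and $\av{\Delta_u}\le u$. For $2<r\le4$, it follows from \eqref{eq:recursion} and
\[
\av{\Delta_u^{r/2}}\le\av{\Delta_u}^{2-r/2}\av{\Delta_u^2}^{r/2-1}\lesssim uS_2(u)^{r/2-1}.
\]
For $r>4$ we argue by induction and insert \eqref{eq:window} with exponent $r/2$ into \eqref{eq:recursion}. It remains to note that log-convexity, with $\theta=r/(2r-4)\in(0,1)$, gives
\[
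S_2^{r/2}S_{r/2}\le(S_2^{r-1})^\theta S_r^{1-\theta}\le S_2^{r-1}+S_r.\qedhere
\]
\end{proof}

We now pass to the steady state. Busy periods start at rate $\lambda\e$. Let $X\ge0$ be evaluated at the current virtual time, and set it to zero if the system is empty. By the regenerative formula and Fubini's theorem, its stationary mean is
\begin{equation}\label{eq:regen}
\lambda\e\,\E\int_0^PX(V(t))\dd t=\frac1y\av{\int_0^PX(V(t))\ind\{v<V(t)\le v+y\}\dd t}
\end{equation}
for every $y>0$. Observe the stationary queue at time $0$ and reset the clock to $V(0)=0$. Let $D_u$ be the time until the clock reaches $u$ or the busy period ends. We have $\Delta_u(v')\le\Delta_{2u}(v)$ for $v<v'\le v+u$. Hence \eqref{eq:regen} with $y=u$ gives
\begin{equation}\label{eq:D}
\E[D_u^p;D_u>z]\le u^{-1}\av{\Delta_{2u}^{p+1}\ind\{\Delta_{2u}>z\}},\qquad z\ge0 .
\end{equation}

\subsection{A tagged job}
Let $\nu(\mathrm ds)$ be the part of the work present at time $0$ that will be processed while $V\in\mathrm ds$. This measure has mass $W$ and is determined by the state at time $0$. Repeating the derivation of \eqref{eq:rep} from time $0$ shows that $D_u$ equals
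\begin{equation}\label{eq:A}
A_u:=\int_{(0,u]}R[0,u-s]\,\nu(\mathrm ds)
\end{equation}
plus a martingale integral. Thus $A_u$ is the conditional mean of $D_u$ given the state.

A job of size $x=u^\ka$ finds the stationary state upon arrival, and its sojourn time $T(x)$ is the time until $V$ reaches $u$. The same derivation, with this job added at time $0$, gives
\begin{equation}\label{eq:T}
T(x)=A_u+f_u(0,x)+M_\infty,\qquad M_t:=\int_0^{t\wedge T(x)}\!\!\int f_u(V(s),b)\,\tilde N(\mathrm ds,\mathrm db).
\end{equation}

\begin{lemma}\label{lem:tagged}
For $x=u^\ka$,
\begin{align}
\|T(x)\|_p&\lesssim S_2(u)+S_{p+1}(u)^{1/p}+x/\delta(u),\label{eq:Tx}\\
\|T(x)-A_u\|_p&\lesssim\big(m_2(u)\|T(x)\|_p\big)^{1/2}/\delta(u)+x/\delta(u).\label{eq:TA}
\end{align}
\end{lemma}
\begin{proof}
Write $y:=x/\delta(u)$, $\ell:=m_2(u)/\delta(u)^2$ and $T_t:=T(x)\wedge t$. Since $n\ge\ka$, we have $\sigma_b(0,u]\le b\wedge x$. For $s\ge0$, Lemma~\ref{lem:kernel}(i) therefore yields
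\[
f_u(s,b)\le\sigma_b(0,u]\,R[0,u]\lesssim(b\wedge x)/\delta(u)\le y .
\]
If $p\ge2$, then \eqref{eq:kunita} and Young's inequality give
\[
\E|M_t|^p\lesssim\E[(\ell T_t)^{p/2}]+y^{p-2}\ell\,\E[T_t]\lesssim(\ell\|T_t\|_p)^{p/2}+y^p .
\]
If $p<2$, then $\|M_t\|_p\le\|M_t\|_2\lesssim(\ell\,\E[T_t])^{1/2}$. In both cases $\|M_t\|_p\lesssim(\ell\|T_t\|_p)^{1/2}+y$, and \eqref{eq:TA} follows by Fatou's lemma.

Given the state at time $0$, the mean of $T(x)$ is at most $(W+x)/\e$, so $M$ is a uniformly integrable martingale. Conditioning \eqref{eq:T} on the history up to time $t$ gives $T_t\le A_u+f_u(0,x)+M_t$. Hence
\[
\|T_t\|_p\lesssim\|A_u\|_p+y+(\ell\|T_t\|_p)^{1/2}.
\]
As $\|T_t\|_p$ is finite, this implies $\|T_t\|_p\lesssim\|A_u\|_p+y+\ell$. Let $t\to\infty$. We have $\ell\le S_2(u)$ by \eqref{eq:S}. Also, $\|A_u\|_p\le\|D_u\|_p\lesssim S_2(u)+S_{p+1}(u)^{1/p}$ by \eqref{eq:D}, \eqref{eq:window} and \eqref{eq:S}. This proves \eqref{eq:Tx}.
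\end{proof}

It remains to integrate \eqref{eq:Tx} over the job size. Write $J=J_1+J_2$, where
\[
J_1=\int_0^\infty w^pK^{-\ka}\,\frac{\dd u}{u},\qquad J_2=\int_0^\infty m_{p+1}K^{-p}\dd u .
\]
First, $S_2(u)=u\int_u^\infty(w/K)\dd s/s$ and $L^p=B^q$. Parts (iii) and (i) of Lemma~\ref{lem:hardy} and \eqref{eq:K} give
\[
\lambda\E[S_2(L)^p]\le2^p\lambda\E\Big[B^q\Big(\int_L^\infty\frac wK\frac{\dd K}{K}\Big)^p\Big]\le(2p)^p\int_0^\infty\Big(\frac wK\Big)^p\dd K\le(2p)^pJ_1 .
\]
Second, by \eqref{eq:K},
\[
\lambda\E[S_{p+1}(L)]=\int_0^\infty\frac{m_{p+1}(s)}{K(s)^{p+1}}\,\lambda\E[B^q;L<s]\dd s\le J_2 .
\]
Third, since $K(2L)\le2K(L)$,
\begin{equation}\label{eq:J0}
J_0:=\lambda\E[(B/\delta(L))^p]=\lambda\E[B^{p+1}L\,K(L)^{-p}]\le2^p\lambda\E\Big[B^{p+1}\int_L^{2L}K^{-p}\dd u\Big]\le2^pJ_2 .
\end{equation}
Together, these three bounds prove $\lambda\E[T_{\ps_{p,n}}^p]\lesssim J$.

\subsection{Proof of Lemma~\ref{lem:kernel}}
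Let $U$ be independent of $B$ with $\P(U\le y)=y^n$ on $[0,1]$, and let $\beta(y):=\E[e^{iyU}]$. Then $\sigma_b$ is $b$ times the law of $b^{1/\ka}U$.

(i) Since $1-\E[e^{-yU}]\gtrsim\min\{1,y\}$ for $y\ge0$,
\[
R[0,u]\le e\int e^{-s/u}R(\mathrm ds)=\frac{e}{\e+\lambda\E[B(1-e^{-LU/u})]}\lesssim\frac1{\delta(u)} .
\]
On $[0,1]$ we have $\operatorname{Im}\beta(y)\gtrsim y$. On $[1,\infty)$, the function $1-\operatorname{Re}\beta$ is continuous, positive and tends to one, so it is bounded away from zero. Hence there is a constant $C=C(n)\ge1$ such that
\[
C(1-\operatorname{Re}\beta(y))+\operatorname{Im}\beta(y)\gtrsim\min\{1,y\},\qquad y\ge0 .
\]
As $1-\hat\mu(\omega)=\e+\lambda\E[B(1-\beta(\omega L))]$, it follows for $\omega>0$ that
\[
(C+1)|1-\hat\mu(\omega)|\ge C\operatorname{Re}(1-\hat\mu(\omega))+\operatorname{Im}\hat\mu(\omega)\gtrsim\delta(1/\omega).
\]
Negative $\omega$ follow by conjugation.

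(ii) Splitting the integral that defines $\beta(y)$ at $1/|y|$ and integrating by parts gives $|\beta(y)|\lesssim|y|^{-\min\{n,1\}}$ for $|y|\ge1$. Put $\theta:=\min\{\ka,1\}$, $l:=b^{1/\ka}$ and $s:=1/|\omega|$. Then
\[
|\hat f_u(\omega,b)|=\frac{|\hat\ind_{(0,u]}(\omega)|\,|\hat\sigma_b(\omega)|}{|1-\hat\mu(\omega)|}\lesssim\frac{(u\wedge s)\,b\min\{1,s/l\}^\theta}{\delta(s)} .
\]
With $Q(s):=\min\{s/u,(u/s)^{r-1}\}\,\delta(s)^{-r}$, inequality \eqref{eq:HL} becomes
\begin{equation}\label{eq:Q}
\frac1u\int_\R f_u(y,b)^r\dd y\lesssim\int_0^\infty Q(s)\,b^r\min\{1,s/l\}^{\theta r}\,\frac{\dd s}{s}.
\end{equation}
If $\ka\le1$, then $b\min\{1,s/l\}^\theta=b\wedge s^\ka$. If $\ka>1$, then $\theta=1$, and we use that $s^{r-1}Q(s)$ is non-decreasing. The range $s<l$ then contributes at most $b^rQ(l)$, whereas the range $s>l$ contributes at least $b^rQ(l)/(r-1)$. In both cases, the right-hand side of \eqref{eq:Q} is $\lesssim\int_0^\infty Q(s)(b\wedge s^\ka)^r\dd s/s$.

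Now integrate over $b\in\cB$ against $\lambda F(\mathrm db)$. The range $s>u$ gives $S_r^\cB(u)$. The range $s<u$ gives at most $m_r^\cB(u)\delta(u)^{-r}$, which is $\lesssim S_r^\cB(u)$ by \eqref{eq:S}.\qed

\section{A lower bound for every policy}\label{sec:lower}
This section proves the second inequality of Theorem~\ref{thm:main}. The truncated workloads do not depend on the policy, and by \eqref{eq:store} they must be stored in jobs that are present. A single truncation level is not enough for heavy tails, so we combine all levels in
\[
I:=\int_0^\infty\E[W_u^p]\,K(u)^{-p}\dd K(u).
\]
We show that $J\lesssim I$ and that $I\lesssim\lambda\E[T_\pi^p]$.

\subsection{Comparison with the truncated workloads}
The truncated queue has load $\rho_u:=\lambda\E[B\wedge u^\ka]$, and $1-\rho_u\le K'(u)\le\delta(u)$. By the Pollaczek--Khintchine formula, $W_u$ is a geometric sum of residual truncated job sizes. Jensen's inequality and superadditivity of $y\mapsto y^p$ give, respectively,
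\[
\E[W_u^p]\ge\Big(\frac{m_2(u)}{2(1-\rho_u)}\Big)^p\ge\Big(\frac{w(u)}2\Big)^p,\qquad\E[W_u^p]\ge\frac{m_{p+1}(u)}{(p+1)(1-\rho_u)}\ge\frac{m_{p+1}(u)}{(p+1)K'(u)} .
\]
The second bound shows that $J_2\le(p+1)I$. The first bound and Lemma~\ref{lem:hardy}(iii) show that
\begin{equation}\label{eq:J1}
J_1\le2\int_0^\infty(w/K)^p\dd K\le2^{p+1}I .
\end{equation}

\subsection{The cost of storing work}
Fix a policy and write $T=T_\pi$. We may assume $\E[T^p]<\infty$. Then $\E[B^p]<\infty$, and hence $J_0<\infty$. By \eqref{eq:store} and \eqref{eq:palm},
\[
\E[W_u^p]\le\lambda\E\Big[(B\wedge u^\ka)\int_0^TW_u(t)^\ka\dd t\Big].
\]
Let $W_u^\circ$ be the truncated workload without the typical job. It is stationary and independent of $B$, and $W_u(t)\le W_u^\circ(t)+B\wedge u^\ka$. Put $Z_u:=\sup_{t>0}t^{-1}\int_0^tW_u^\circ(s)^\ka\dd s$. Then
\begin{equation}\label{eq:Wp}
\E[W_u^p]\lesssim\lambda\E\big[T\big((B\wedge u^\ka)Z_u+(B\wedge u^\ka)^p\big)\big].
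\end{equation}
Here $Z_u$ is independent of $B$, and $\|Z_u\|_q\lesssim\|W_u\|_p^\ka$ by \eqref{eq:max}. No assumption has been made on how $T$ depends on the input.

Let $I'<\infty$ be the part of $I$ that comes from a compact interval $[u_1,u_2]\subset(0,\infty)$. We integrate \eqref{eq:Wp} over this interval and apply H\"older's inequality to find
\[
I'\lesssim(\lambda\E[T^p])^{1/p}\big(\lambda\E[X_1^q]+\lambda\E[X_2^q]\big)^{1/q},
\]
where
\[
X_1:=\int_{u_1}^{u_2}(B\wedge u^\ka)Z_uK^{-p}\dd K,\qquad X_2:=\int_0^\infty(B\wedge u^\ka)^pK^{-p}\dd K .
\]
For $X_1$, put $\phi(u):=(\|W_u\|_p/K(u))^\ka\,\ind_{[u_1,u_2]}(u)$, so that $\int\phi^q\dd K=I'$. Minkowski's inequality, conditionally on $B$, and Lemma~\ref{lem:hardy}(ii) give
\[
\lambda\E[X_1^q]\lesssim\lambda\E\Big[\Big(\int_0^\infty(B\wedge u^\ka)\,\phi\,\frac{\dd K}{K}\Big)^q\Big]\lesssim I'.
\]
For $X_2$, we split the integral at $L$ and use \eqref{eq:K} and the monotonicity of $\delta$:
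\[
X_2\le\delta(L)^{-\ka}\int_0^Lu^{\ka^2}\frac{\dd u}{u}+\frac{B^p}{\ka K(L)^\ka}\lesssim\Big(\frac B{\delta(L)}\Big)^\ka .
\]
Hence $\lambda\E[X_2^q]\lesssim J_0$, and we arrive at
\[
I'\lesssim(\lambda\E[T^p])^{1/p}(I'+J_0)^{1/q}.
\]
Since $q>1$, this bounds $I'$ uniformly in $u_1$ and $u_2$. Thus $I$ is finite and satisfies the same inequality. Finally, $J_0\lesssim J_2\lesssim I$ by \eqref{eq:J0}, and therefore $I\lesssim\lambda\E[T^p]$. This completes the proof of Theorem~\ref{thm:main}.

\section{Heavy-traffic behaviour}\label{sec:ht}
In this section $F$ is fixed, $\rho\ge1/2$, and implied constants may also depend on $F$. We derive Theorems~\ref{thm:ht} and \ref{thm:blind} from two propositions, which are proven in Sections~\ref{sec:collapse} and \ref{sec:sharp}. Note that $\max\{p,q\}\ge2$, so that their assumptions imply $\E[B^2]<\infty$.

\begin{proposition}\label{prop:limit}
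Assume $\E[B^p]+\E[B^q]<\infty$ and let $n\ge\ka$. As $\rho\uparrow1$,
\[
\e T_{\ps_{p,n}}\stackrel{d}{\to}\Big(1+\frac1n\Big)\frac{\E[B^2]}{2\E[B^q]}\,L\,\mathbf e\qquad\text{and}\qquad\e\|T_{\ps_{p,n}}\|_p\to\Big(1+\frac1n\Big)\gamma .
\]
\end{proposition}

\begin{proposition}\label{prop:sharp}
Assume $\E[B^p]+\E[B^q]<\infty$. Then $\liminf_{\rho\uparrow1}\e\,\opt\ge\gamma$. If $B$ is bounded, then also
\[
\liminf_{\rho\uparrow1}\ \inf_{\pi\text{ blind}}\e\|T_\pi\|_p\ge\Big(\frac{\E[B^q]}{\Lambda}\Big)^{1/q}\gamma,
\]
where $\Lambda:=q\int_0^\infty\psi(s^\ka)\dd s$ and $\psi(y):=\sup_{a\ge0}\E[B-a-y;B>a]$.
\end{proposition}

We also need one estimate that only requires $\E[B^p]<\infty$. Direct integration gives $\int_0^\infty m_{p+1}(u)u^{-p}\dd u\lesssim\E[B^p]$. For fixed $u$, $\delta(u)$ stays away from zero as $\rho\uparrow1$. By dominated convergence,
\begin{equation}\label{eq:J2small}
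\e^pJ_2=\int_0^\infty m_{p+1}(u)\Big(\frac{\e}{\delta(u)}\Big)^p\frac{\dd u}{u^p}\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ht}]
(i) The claims on $\ps_p$ are Proposition~\ref{prop:limit} with $n=\ka$, since $1+1/\ka=q$. The same proposition, with $n$ arbitrarily large, gives $\limsup\e\,\opt\le\gamma$. Proposition~\ref{prop:sharp} gives the matching lower bound.

(ii) By Theorem~\ref{thm:main}, \eqref{eq:J1} and \eqref{eq:J2small}, it suffices to show that $\int(\e/\delta)^p(m_2/K)^p\dd K\to0$. For $\phi\ge0$ and a Borel set $\cB$, H\"older's inequality and Lemma~\ref{lem:hardy}(ii) give
\[
\int\phi\,\frac{m_2^\cB}{K}\dd K\le\lambda\E\Big[B\ind\{B\in\cB\}\int(B\wedge u^\ka)\,\phi\,\frac{\dd K}{K}\Big]\lesssim\E[B^p;B\in\cB]^{1/p}\Big(\int\phi^q\dd K\Big)^{1/q}.
\]
By duality, $\int(m_2^\cB/K)^p\dd K\lesssim\E[B^p;B\in\cB]$. We split the integral of interest at $u_0$, and use $m_2\le\lambda b^2+m_2^{(b,\infty)}$ on $(u_0,\infty)$. This gives
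\[
\int_0^\infty\Big(\frac\e\delta\Big)^p\Big(\frac{m_2}K\Big)^p\dd K\lesssim\Big(\frac{\e}{\delta(u_0)}\Big)^p+\frac{b^{2p}}{\E[B(L\wedge u_0)]^\ka}+\E[B^p;B>b].
\]
Let $\rho\uparrow1$, then $u_0\to\infty$ and then $b\to\infty$. The middle term vanishes because $\E[BL]=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Let $B$ be the minimum of a constant $x_R>p$ and a Pareto random variable with tail $x^{-q}$, $x\ge1$. Then $\E[B]\le p$ and $\E[B^q]=1+q\log x_R$. We have $\psi\le p$ everywhere, and $\psi=0$ on $[x_R,\infty)$. For $p\le y<x_R$, the values $a<1$ and $a\ge x_R$ contribute nothing positive to the supremum in $\psi(y)$. Hence
\[
\psi(y)\le\sup_{a>0}\Big\{\frac{a^{1-q}}{q-1}-ya^{-q}\Big\}=\frac{q^{-q}y^{1-q}}{q-1},
\]
with the maximum attained at $a=qy$. It follows that
\[
\Lambda=q(q-1)\int_0^\infty\psi(y)y^{q-2}\dd y\le C+q^{1-q}\log x_R,
\]
where $C$ depends only on $p$. Thus $\liminf_{x_R\to\infty}(\E[B^q]/\Lambda)^{1/q}\ge q$. The claim now follows from Proposition~\ref{prop:sharp} and Theorem~\ref{thm:ht}(i).
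\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit}}\label{sec:collapse}
The idea is that windows of different lengths have the same duration per unit of virtual time, and that long windows can be compared with the workload by the renewal theorem.

\paragraph{A priori bounds.}
We have $K(s)\gtrsim\e s+s\wedge1$, so $\int_u^\infty K^{-r}\dd s\lesssim u^{1-r}+1/\e$. Also, $S_{p+1}(u)\le u^pJ_2/K(u)$. Uniformly in $u$ and $\cB$, it follows that
\begin{equation}\label{eq:Sht}
S_r^\cB(u)\lesssim\E[B^r;B\in\cB]\,(1+u^{r-1}/\e),\qquad S_{p+1}(u)\lesssim(1+u)^pJ_2 .
\end{equation}
By \eqref{eq:Tx} and \eqref{eq:J2small},
\begin{equation}\label{eq:dom}
\e\|T(x)\|_p\lesssim1+u+x,\qquad x=u^\ka .
\end{equation}
Since $\E[L^p]+\E[B^p]<\infty$, the sojourn time $T$ of a typical job satisfies $\|T\|_p\lesssim1/\e$. Moreover, by dominated convergence it suffices to prove the proposition for a job of fixed size $x=u^\ka$. For such a job, \eqref{eq:TA} and \eqref{eq:dom} give $\|T(x)-A_u\|_p=O(\e^{-1/2})$.

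Let $\xi:=\frac n{n+1}\E[B^q]/\E[B]$. This is the mean of the probability measure $\mu/\rho$, which does not depend on $\lambda$. In view of \eqref{eq:kingman}, it remains to prove two claims for fixed $u$:
\begin{enumerate}[(a)]
\item $\e\,\E|A_u/u-W/\xi|\to0$;
\item $(\e A_u)^p$ is uniformly integrable as $\rho\uparrow1$.
\end{enumerate}

\paragraph{Proof of (a).}
Fix $u'>0$. Let $\chi:=\ind_{(0,u]}/u-\ind_{(0,u']}/u'$ and $X:=\Delta_u/u-\Delta_{u'}/u'$. Since $\int\chi=0$, we have $|\hat\chi(\omega)|\le C\min\{|\omega|,1/|\omega|\}$, where $C$ denotes constants that may depend on $u$ and $u'$. By \eqref{eq:rep}, It\^o's isometry, Plancherel's theorem and Lemma~\ref{lem:kernel}(i),
\[
\av{X^2}=\lambda\E\int_\R f(s,B)^2\dd s\lesssim\int_\R\frac{|\hat\chi(\omega)|^2}{\delta(1/|\omega|)^2}\dd\omega\le C .
\]
The last step uses $\delta(1/|\omega|)\gtrsim\min\{1,|\omega|\}$. For $v<v'\le v+y$ we have
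\[
|X(v')|\le|X(v)|+C\big(\Delta_y(v)+\Delta_y(v+u)+\Delta_y(v+u')\big).
\]
Hence \eqref{eq:regen} and the Cauchy--Schwarz inequality give
\[
\E\Big|\frac{D_u}u-\frac{D_{u'}}{u'}\Big|\le\frac Cy\left(\av{\Delta_y^2}^{1/2}\av{X^2}^{1/2}+\av{\Delta_y^2}\right).
\]
By \eqref{eq:window} and \eqref{eq:Sht}, $\langle\Delta_y^2\rangle\lesssim y+y^2/\e$. We take $y=\sqrt\e$ and condition on the state at time $0$ to obtain
\begin{equation}\label{eq:collapse}
\E|A_u/u-A_{u'}/u'|\le C\e^{-1/2}.
\end{equation}

Next, let $0<l<u'$. By \eqref{eq:A},
\[
R[0,u'-l]\,\big(W-\nu(l,\infty)\big)\le A_{u'}\le R[0,u']\,W .
\]
Only jobs with $B_j^{1/\ka}>l$ contribute to $\nu(l,\infty)$. By \eqref{eq:palm} and H\"older's inequality,
\[
\E[\nu(l,\infty)]\le\lambda\E[BT;L>l]\lesssim\e^{-1}\E[B^q;L>l]^{1/q}.
\]
As $\rho\uparrow1$, $R[0,s]$ increases to the renewal function $R_1(s)$ of $\mu/\rho$. Since $\E[W]\lesssim1/\e$, these bounds and \eqref{eq:collapse} give
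\[
\limsup_{\rho\uparrow1}\e\,\E\Big|\frac{A_u}u-\frac W\xi\Big|\lesssim\Big|\frac{R_1(u')}{u'}-\frac1\xi\Big|+\Big|\frac{R_1(u'-l)}{u'}-\frac1\xi\Big|+\frac{R_1(u')}{u'}\,\E[B^q;L>l]^{1/q},
\]
with a constant that does not depend on $u'$ or $l$. The elementary renewal theorem states that $R_1(s)/s\to1/\xi$. Letting $u'\to\infty$ and then $l\to\infty$ proves (a).

\paragraph{Proof of (b).}
Since $A_u$ is a conditional expectation of $D_u$, it suffices to treat $D_u$. Here constants may depend on $u$. Write $\Delta:=\Delta_{2u}$. Relations \eqref{eq:window}, \eqref{eq:Sht} and \eqref{eq:J2small} give $\langle\Delta^{p+1}\rangle\lesssim\e^{-p}$. Interpolation with $\av\Delta\le2u$ gives $\langle\Delta^{(p+1)/2}\rangle\lesssim\e^{-(p-1)/2}$.

Fix $b>0$ and write $\Delta=\Delta'+\Delta''$, where $\Delta':=\Delta_{2u}^{(0,b]}$ and $\Delta'':=\Delta_{2u}^{(b,\infty)}$. By \eqref{eq:recursion}, \eqref{eq:Sht} and \eqref{eq:J2small},
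\[
\av{|\Delta'|^{2p+2}}\le C_b\,\e^{-2p-1},\qquad\e^p\av{|\Delta''|^{p+1}}\lesssim o(1)+\E[B^2;B>b]^{(p+1)/2},
\]
where $C_b$ depends on $b$. Either $|\Delta'|$ or $|\Delta''|$ is at least $\Delta/2$. Therefore
\[
\Delta^{p+1}\ind\{\e\Delta>z\}\lesssim|\Delta''|^{p+1}+(\e/z)^{p+1}|\Delta'|^{2p+2}.
\]
Now \eqref{eq:D} gives
\[
\limsup_{\rho\uparrow1}\E[(\e D_u)^p;\e D_u>z]\lesssim\E[B^2;B>b]^{(p+1)/2}+C_b\,z^{-p-1}.
\]
Letting $z\to\infty$ and then $b\to\infty$ proves (b).\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}
We treat both claims together, and put $\Lambda:=\E[B^q]$ for the first. The idea is to pay each job a workload-dependent price for the work that it stores, and to bound the profit that it can make.

Fix $c>0$ and define $\zeta(y):=(y\wedge c)\E[B]/\Lambda$ and $z(y):=\zeta(\e y)/\e$. Let $\pi$ be a policy with $\E[T_\pi^p]<\infty$, and let $Y_j$ be the remaining work of job $j$ at time $0$. We have $W\le\sum_jY_j$. By \eqref{eq:palm}, the sum of $|t_j|^\ka$ over the jobs that are present has mean $\lambda\E[T_\pi^p]/p$. Hence
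\begin{equation}\label{eq:price}
\E[z(W)^\ka W]-\frac\lambda p\E[T_\pi^p]\le\E\sum_{t_j\le0}\big(z(W)^\ka Y_j-|t_j|^\ka\ind\{Y_j>0\}\big).
\end{equation}
Let $W^{(j)}$ be the workload at time $0$ when job $j$ is deleted from the input, so that $W\le W^{(j)}+B_j$.

For a general policy, the $j$-th term in \eqref{eq:price} is at most $(z(W^{(j)}+B_j)^\ka B_j-|t_j|^\ka)^+$. Note that $\int_0^\infty(z^\ka b-t^\ka)^+\dd t=z^pb^q/q$. By Mecke's formula for the Poisson input, the right-hand side of \eqref{eq:price} is therefore at most
\[
\frac\lambda q\,\E[B^qz(W+B)^p],\qquad\text{with $B$ independent of $W$}.
\]

For a blind policy and $B\le x_R$, put $z_j:=z(W^{(j)}+x_R)\ge z(W)$. We have $Y_j=(B_j-a_j(0))^+$, and neither $z_j$ nor $a_j(0)$ depends on $B_j$. Given everything except $B_j$, the mean of the $j$-th term is thus at most $z_j^\ka\,\psi((|t_j|/z_j)^\ka)$. By Mecke's formula, the right-hand side of \eqref{eq:price} is now at most
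\[
\frac\lambda q\,\Lambda\,\E[z(W+x_R)^p].
\]

Neither bound depends on $\pi$. Let $X$ be the limit in \eqref{eq:kingman}. Since $\zeta$ is bounded and continuous, both bounds converge to $\Lambda\E[\zeta(X)^p]/(q\E[B])$ after multiplication by $\e^p$. Applying Fatou's lemma to the first term of \eqref{eq:price}, we obtain
\[
\liminf_{\rho\uparrow1}\ \inf_\pi\e^p\E[T_\pi^p]\ge p\,\E[B]\,\E[\zeta(X)^\ka X]-\ka\Lambda\,\E[\zeta(X)^p],
\]
where the infimum is over the relevant class of policies. As $c\to\infty$, the right-hand side tends to
\[
\frac{\E[B]^p\,\E[X^p]}{\Lambda^\ka}=\frac{\Gamma(p+1)\,\E[B^2]^p}{2^p\Lambda^\ka}=\Big(\frac{\E[B^q]}\Lambda\Big)^\ka\gamma^p .
\]
Taking $p$-th roots proves both claims.\qed

\appendix
\section{Inequalities of Hardy type}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:hardy}]
(i) The function $G(u):=\int_u^\infty\phi\dd K/K$ is non-increasing. Integrating the last inequality of \eqref{eq:K} over the level sets of $G^r$ gives $\lambda\E[B^qG(L)^r]\le\int G^r\dd K$. In the variable $y=K(u)$, the claim is now Hardy's inequality \cite[Theorem~328]{hlp},
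\[
\int_0^\infty\Big(\int_y^\infty g(k)\frac{\dd k}{k}\Big)^r\dd y\le r^r\int_0^\infty g(y)^r\dd y .
\]

(ii) The range $s>L$ is covered by (i) with $r=q$. For the range $s<L$, H\"older's inequality and \eqref{eq:K} give
\[
\Big(\int_0^Ls^\ka\phi\,\frac{\dd K}K\Big)^q\le\Big(\int_0^Ls^{\ka^2}\frac{\dd s}s\Big)^{1/\ka}\int_0^Ls\,\phi^q\,\frac{\dd K}K\lesssim B\int_0^L\frac{\phi^q}{\delta}\dd K .
\]
Take expectations and use $\lambda\E[B;L>s]\le\delta(s)$.

(iii) All functions involved are positive and locally Lipschitz on $(0,\infty)$. Since $K=s\delta$ and $m_2=w\delta$ is non-decreasing,
\[
\frac{\dd s}s=\frac{\dd K}K-\frac{\dd\delta}\delta\le\frac{\dd K}K+\frac{\dd w}w .
\]
The first term on the right contributes $\int_u^\infty w^aK^{-c-1}\dd K$. The second contributes $a^{-1}\int_u^\infty K^{-c}\dd(w^a)$. Writing $K(s)^{-c}=c\int_s^\infty K^{-c-1}\dd K$ and using Tonelli's theorem, we see that this is at most $(c/a)\int_u^\infty w^aK^{-c-1}\dd K$.
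\end{proof}

\begin{thebibliography}{99}
\bibitem{applebaum} D.~Applebaum. \emph{L\'evy Processes and Stochastic Calculus}, 2nd edition. Cambridge University Press, 2009.
\bibitem{bb03} F.~Baccelli and P.~Br\'emaud. \emph{Elements of Queueing Theory}, 2nd edition. Springer, 2003.
\bibitem{bansal05} N.~Bansal. On the average sojourn time under M/M/1/SRPT. \emph{Operations Research Letters} 33, 2005.
\bibitem{bkz18} N.~Bansal, B.~Kamphorst and B.~Zwart. Achievable performance of blind policies in heavy traffic. \emph{Mathematics of Operations Research} 43, 2018.
\bibitem{bp10} N.~Bansal and K.~Pruhs. Server scheduling to balance priorities, fairness, and average quality of service. \emph{SIAM Journal on Computing} 39, 2010.
\bibitem{eim11} J.~Edmonds, S.~Im and B.~Moseley. Online scalable scheduling for the $\ell_k$-norms of flow time without conservation of work. In \emph{Proceedings of SODA}, 2011.
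\bibitem{grish92} S.~Grishechkin. On a relationship between processor-sharing queues and Crump--Mode--Jagers branching processes. \emph{Advances in Applied Probability} 24, 1992.
\bibitem{hlp} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya. \emph{Inequalities}, 2nd edition. Cambridge University Press, 1952.
\bibitem{ikm15} S.~Im, J.~Kulkarni and B.~Moseley. Temporal fairness of Round Robin: competitive analysis for $\ell_k$-norms of flow time. In \emph{Proceedings of SPAA}, 2015.
\bibitem{jr15} T.~Jaisson and M.~Rosenbaum. Limit theorems for nearly unstable Hawkes processes. \emph{Annals of Applied Probability} 25, 2015.
\bibitem{kz17} B.~Kamphorst and B.~Zwart. Heavy-traffic analysis of sojourn time under the foreground-background scheduling policy. arXiv:1712.03853, 2017.
\bibitem{kingman61} J.~F.~C.~Kingman. The single server queue in heavy traffic. \emph{Proceedings of the Cambridge Philosophical Society} 57, 1961.
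\bibitem{kuo21} T.-W.~Kuo. Minimizing $\ell_2$ norm of flow time by starvation mitigation. arXiv:2112.14403.
\bibitem{li25} Z.~Li, K.~Gurushankar, M.~Harchol-Balter and A.~Scheller-Wolf. Improving upon the generalized $c\mu$ rule: a Whittle approach. arXiv:2504.10622, 2025.
\bibitem{lin11} M.~Lin, A.~Wierman and B.~Zwart. Heavy-traffic analysis of mean response time under Shortest Remaining Processing Time. \emph{Performance Evaluation} 68, 2011.
\bibitem{schrage68} L.~Schrage. A proof of the optimality of the shortest remaining processing time discipline. \emph{Operations Research} 16, 1968.
\bibitem{sgh20} Z.~Scully, I.~Grosof and M.~Harchol-Balter. The Gittins policy is nearly optimal in the M/G/$k$ under extremely general conditions. \emph{Proceedings of the ACM on Measurement and Analysis of Computing Systems} 4, 2020.
\bibitem{titchmarsh} E.~C.~Titchmarsh. \emph{Introduction to the Theory of Fourier Integrals}, 2nd edition. Oxford University Press, 1948.
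\bibitem{vm95} J.~A.~Van Mieghem. Dynamic scheduling with convex delay costs: the generalized $c\mu$ rule. \emph{Annals of Applied Probability} 5, 1995.
\bibitem{wiener39} N.~Wiener. The ergodic theorem. \emph{Duke Mathematical Journal} 5, 1939.
\bibitem{wz12} A.~Wierman and B.~Zwart. Is tail-optimal scheduling possible? \emph{Operations Research} 60, 2012.
\bibitem{yashkov87} S.~F.~Yashkov. Processor-sharing queues: some progress in analysis. \emph{Queueing Systems} 2, 1987.
\bibitem{ys24} G.~Yu and Z.~Scully. Strongly tail-optimal scheduling in the light-tailed M/G/1. \emph{Proceedings of the ACM on Measurement and Analysis of Computing Systems} 8, 2024.
\end{thebibliography}
\end{document}
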